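\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremQ}{Theorem Q}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\len}{len}
\newcommand{\sumb}{\sideset{}{^*}\sum_{b\bmod d}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[The Zsiflaw--Legeis theorem with an absolute exponent]{The Zsiflaw--Legeis theorem with an exponent independent of the base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prime numbers, digital reverse, arithmetic progressions, Linnik's theorem.}
\subjclass{Primary: 11A63; Secondary: 11N05, 11N13.}

\begin{abstract}
We prove the asymptotic formula for the reverses of the $L$-digit primes in arithmetic progressions for every modulus $q\le g^{(1/28-\delta)L}$ in every base $g\ge2$. The exponent improves towards $1/6$ as $g\to\infty$, and we show that it cannot exceed $1/2$ in any base. The proof combines new bilinear estimates for products of functions of the digits with the recent zero-free half-plane for Dirichlet $L$-functions.
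\end{abstract}

\maketitle

\section{Introduction}

The distribution of reversed primes in arithmetic progressions was determined by Bhowmik and Suzuki \cite{BS1} for bases $g\ge31699$ and by Chourasiya and Johnston \cite{CJ} for $g\ge26000$. All bases were then covered by Bhowmik and Suzuki \cite{BS2} and, independently, by Dartyge, Rivat and Swaenepoel \cite{DRS}. For primes with $L$ digits, these works and the refinement of Harm and Johnston \cite{HJ} give an asymptotic formula for moduli $q\le\exp(c\sqrt L)$. Moduli of power size are treated in \cite[Theorem~1.3]{DRS}, but only on average and with a small exponent depending on $g$. In this paper, we treat every modulus up to an explicit power of $g^L$, with an exponent bounded below independently of $g$.

Fix $g\ge2$. Let $\varepsilon_0(n),\varepsilon_1(n),\ldots$ be the base-$g$ digits of $n\ge0$, let $\len(n)$ be their number, and put
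\[
\rev_L(n)\coloneqq\sum_{0\le i<L}\varepsilon_i(n)g^{L-1-i},\qquad
\rev(n)\coloneqq\rev_{\len(n)}(n).
\]
We call a class $a\bmod q$ \emph{admissible} if $(a,q,g^2-1)=1$ and $g\nmid(a,q)$. These are exactly the classes containing infinitely many reversed primes \cite[Theorem~1]{BS2}. Our exponent is
\[
\kappa_g\coloneqq\max\Bigl(\frac1{28},\ \frac16-\eta_g\Bigr),
\quad\text{where}\quad
\eta_g\coloneqq\frac{\log(3+\log g)}{\log g}.
\]
The first result is an analogue of Linnik's theorem. Let $P_g(a,q)$ be the least integer of the form $\rev(p)$ in the class $a\bmod q$.

\begin{theorem}[Kinnil's theorem]\label{thm:Kinnil}
For $g\ge2$, $\delta>0$ and every admissible class $a\bmod q$, we have
\[
P_g(a,q)\ll_{g,\delta}q^{1/\kappa_g+\delta}.
\]
In particular, the exponent $28+\delta$ is valid in every base, and $6+\delta$ is valid for $g\ge g_0(\delta)$.
\end{theorem}

For the quantitative version, we write
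\[
\overleftarrow{\pi}\!_L(a,q)\coloneqq\sum_{\substack{g^{L-1}\le p<g^L\\ \rev(p)\equiv a\ (q)}}1,
\qquad
\overleftarrow{\vartheta}\!_L(a,q)\coloneqq\sum_{\substack{g^{L-1}\le p<g^L\\ \rev(p)\equiv a\ (q)}}\log p.
\]
We use the density of \cite{BS2},
\[
\rho_g(a,q)\coloneqq\one_{(a,q,g^2-1)=1}\Bigl(1-\one_{(q,g)\mid a}\frac{(q,g)}g\Bigr)\frac{(q,g^2-1)}{\varphi((q,g^2-1))},
\]
which is at least $1/2$ for admissible classes and vanishes for the others.

\begin{theorem}[Zsiflaw--Legeis theorem for large moduli]\label{thm:main}
For $g\ge2$, $\delta>0$, $L\ge1$ and $a\in\mathbb Z$, we have
\[
\overleftarrow{\vartheta}\!_L(a,q)=\frac{g^L}q\Bigl(\rho_g(a,q)+O\bigl(e^{-c\sqrt L}\bigr)\Bigr),
\qquad
\overleftarrow{\pi}\!_L(a,q)=\frac{g^L}{q\log g^L}\Bigl(\rho_g(a,q)+O\Bigl(\frac1L\Bigr)\Bigr)
\]
provided
\[
1\le q\le g^{(\kappa_g-\delta)L},
\]
where $c>0$ and the implicit constants depend only on $g$ and $\delta$.
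\end{theorem}

By analogy with the conjectures for ordinary primes, one might hope to replace $\kappa_g$ by $1$. This is false: the exponent cannot exceed $1/2$. In the whole range below $1/2$, we obtain an upper bound of the expected order.

\begin{theorem}\label{thm:half}
Let $g\ge2$ and $\delta>0$.
\begin{enumerate}
\item[(i)] For $q\le g^{(1/2-\delta)L}$ and $a\in\mathbb Z$, we have $\overleftarrow{\pi}\!_L(a,q)\ll_{g,\delta}g^L/(qL)$.
\item[(ii)] There are admissible classes $a\bmod q$ with $q$ arbitrarily large and $P_g(a,q)\gg_gq^2$.
\end{enumerate}
\end{theorem}

We expect Theorem~\ref{thm:main} to hold with the exponent $1/2$, but we have not been able to prove this.

\begin{remark*}
Theorems~\ref{thm:Kinnil} and~\ref{thm:main} rely on the following result from a 2026 preprint of OpenAI, for which a Lean formalization has been released. Theorem~\ref{thm:half} does not use it.
\end{remark*}

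\begin{theoremQ}[{\cite[Theorem~1.1]{OAI}}]
No Dirichlet $L$-function has a zero with $\operatorname{Re}s>7/8$.
\end{theoremQ}

The methods of \cite{BS2,DRS} save a factor $\exp(cL/\log q)$ in the sum of $\Lambda(n)e(h\rev(n)/q)$, and this is smaller than $q$ once $\log q$ is much larger than $\sqrt L$. We first subtract from $\Lambda$ the approximant
\[
\Lambda_Z(n)\coloneqq\sum_{d\le Z}\frac{\mu(d)}{\varphi(d)}\sumb e\Bigl(\frac{bn}d\Bigr)
\]
of Heath-Brown \cite{HB2}. For the difference, we save a fixed power of $g^L$ against every function of the following class. It contains the exponentials of the weakly digital functions of \cite{BS2}.

\begin{definition}
A \emph{digital product} of length $L$ is a function $f\colon\mathbb Z\to\mathbb C$ which vanishes outside $[0,g^L)$ and is given there by $f(n)=\prod_{0\le i<L}z_i(\varepsilon_i(n))$, with arbitrary maps $z_i$ satisfying $|z_i|\le1$.
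\end{definition}

This estimate is Theorem~\ref{thm:sum} below. Following Mauduit and Rivat \cite{MR1,MR2} (see also \cite{MS}), we remove the lowest and the highest digits by shifting variables. We then treat the middle block of digits with the large sieve and the divisor bound in place of an $L^1$-bound. This is what makes the saving independent of $g$. Frequencies close to rationals are treated through zeros of $L$-functions, in the spirit of Bourgain \cite{Bou}. The contribution of $\Lambda_Z$ is evaluated by a positivity argument which loses nothing in the sum over $h\bmod q$. For large bases, we also use the circle method in the manner of Maynard \cite{May} and of \cite{BS1}.

Sections~\ref{sec:basic} and~\ref{sec:exp} contain a decomposition of digital products and bounds for their exponential sums. The Type~II and Type~I sums are estimated in Sections~\ref{sec:II} and~\ref{sec:I}. Theorem~\ref{thm:sum} is proved in Section~\ref{sec:primes}, and Theorems~\ref{thm:Kinnil}--\ref{thm:half} in Section~\ref{sec:rev}.

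\section{Notation}

We put
\[
X\coloneqq g^L,\qquad Y\coloneqq X^{1/28},
\]
and assume, as we may, that $L$ is large. Implicit constants and the positive constants $c$ may depend on $g$ and $\delta$. The notation $A\lesssim B$ means that $A\ll_\epsilon X^\epsilon B$ for every $\epsilon>0$, and $m\sim M$ means $M\le m<2M$. A star restricts a sum to reduced residues. The symbols $e(t)$, $[t]$, $\{t\}$, $\|t\|$, $\Lambda$, $\mu$, $\varphi$ and $\tau$ have their usual meaning, $p$ denotes a prime, and
\[
K_w(t)\coloneqq\frac1w\sum_{0\le n<w}e(nt)\ll\min\Bigl(1,\frac1{w\|t\|}\Bigr).
\]
We let $\Delta(n)\coloneqq\Lambda(n)-\Lambda_{X^{1/6}}(n)$ for $n\ge1$ and $\Delta(n)\coloneqq0$ for $n\le0$. Since a Ramanujan sum modulo $d$ is at most $(d,n)$ in modulus, we have $\Delta(n)\lesssim1$ for $n\le X^2$.

A trigonometric polynomial $\Phi$ has \emph{length} $N$ if its frequencies lie among $N$ consecutive integers, and $\|\Phi\|_2^2\coloneqq\int_0^1|\Phi|^2$. The large sieve \cite[Theorem~7.7]{IK} states that
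\[
\sum_j|\Phi(t_j)|^2\le(N+\eta^{-1})\|\Phi\|_2^2
\]
if the points $t_j$ are $\eta$-spaced modulo $1$. We also use its dual form.

\section{Basic properties of the digital products}\label{sec:basic}

\begin{definition}
Let $J,W,I$ be powers of $g$ with $JWI=X$, and put $H\coloneqq JW$. A function $v\colon\mathbb Z\to\mathbb C$ has \emph{shape} $(J,W,I)$ if
\[
v(n)=v_1(n)\,u([n/J])\,v_3([n/H]),\qquad u(y)=\sum_{0\le k<W}u_ke(ky/W),
\]
where $v_1$ has period $J$, $v_3$ is supported in $[0,I)$, $|v_1|,|v_3|\le1$ and $\sum_k|u_k|^2\le1$.
\end{definition}

A digital product has every shape, and replacing some of the $u_k$ by $0$ preserves the given shape. For $v$ as above, we have the product formula
\begin{equation}\label{eq:product}
F_v(\alpha)\coloneqq\frac1X\sum_nv(n)e(-\alpha n)=F_1(\alpha)U(J\alpha)F_3(H\alpha),
\end{equation}
where $F_1,U,F_3$ are the analogous normalized sums of $v_1,u,v_3$ over $[0,J)$, $[0,W)$, $[0,I)$. They are bounded by $1$, and
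\begin{equation}\label{eq:U}
U(\xi)=\sum_ku_kK_W(k/W-\xi),\qquad u_k=U(k/W).
\end{equation}

Until the end of Section~\ref{sec:primes}, let $f$ be a digital product of length $L$. We fix a shape and two parameters by
\begin{equation}\label{eq:shape}
J_0\asymp Y^{10},\quad W_0\asymp Y^{14},\quad I_0\asymp Y^4,\qquad D\coloneqq Y^2,\quad T\coloneqq[Y^{10}].
\end{equation}
For $d\le D$, let $\mathcal K_d$ be the set of $k\in[0,W_0)$ for which $d$ is the least positive integer with $\|dk/W_0\|\le D/W_0$. Such a $k$ satisfies
\begin{equation}\label{eq:near}
\|k/W_0-b/d\|\le D/(dW_0)\quad\text{for some $b$ with $(b,d)=1$}.
\end{equation}
At most $3D/d$ values of $k$ belong to each $b$, so $\#\mathcal K_d\le3D$. Write $f$ in the shape \eqref{eq:shape}, and let $f_d$ be obtained by keeping only the $u_k$ with $k\in\mathcal K_d$. We put
\[
\nu_d^2\coloneqq\sum_{k\in\mathcal K_d}|u_k|^2,\qquad f^\sharp\coloneqq\sum_{d\le D}f_d,\qquad f^\flat\coloneqq f-f^\sharp.
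\]
In the next two proofs, we omit the index $0$.

\begin{lemma}\label{lem:nu}
We have $\sum_{d\le D}\nu_d\lesssim1$.
\end{lemma}

\begin{proof}
Take a power $B\asymp D^2$ of $g$. Since $f$ is a digital product, $U(\xi)=U_1(\xi)U_2(B\xi)U_3(B^2\xi)$ with normalized sums of lengths $B$, $B$ and $W/B^2\asymp Y^6$. The values of $k$ belonging to one $b$ in \eqref{eq:near} are distinct modulo $W/B^2$. Hence the sum of $|U_3(B^2k/W)|^2$ over them is at most $1$, by Parseval's identity. The derivative of $U_1(\xi)U_2(B\xi)$ is $O(B^2)$, and $B^2D/W\asymp Y^{-4}$. Therefore
\[
\nu_d\le\Bigl(\sumb|U_1(b/d)|^2\Bigr)^{1/2}|U_2(Bb_d/d)|+O(Y^{-4})
\]
for some $b_d$ coprime to $d$. The fraction $Bb_d/d$ has denominator $d/(d,B)$, so it takes each value modulo $1$ for at most $\tau(B)$ values of $d$. The Cauchy--Schwarz inequality and two applications of the large sieve now give $\sum_d\nu_d\ll\tau(B)^{1/2}$.
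\end{proof}

\begin{lemma}\label{lem:period}
For $d\le D$ and integers $0\le t<T$, we have
\[
\sum_n|f_d(n+J_0dt)-f_d(n)|^2\ll\nu_d^2XY^{-2}.
\]
\end{lemma}

\begin{proof}
Let $u$ be the middle factor of $f_d$, and note that $dT<W$. The summand vanishes unless $-H\le n<X$. The shift does not change the first factor of $f_d$. It changes the third one only if $[n/J]$ is congruent modulo $W$ to an integer in $[W-dT,W)$. Thus the sum is
\[
\ll\frac XW\sum_{0\le y<W}|u(y+dt)-u(y)|^2+\frac XW\sum_{W-dT\le y<W}|u(y)|^2.
\]
The first term is $\ll X\nu_d^2(TD/W)^2$ by Parseval's identity. For the second, we split $\mathcal K_d$ into $O(D/d)$ sets, each containing at most one $k$ for each $b$. In each set the points $k/W$ are $1/(2d)$-spaced. By the Cauchy--Schwarz inequality and the dual large sieve, the second term is $\ll(X/W)(D/d)\,dT\nu_d^2$. It remains to note that $TD/W\asymp Y^{-2}$.
\end{proof}

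\section{Exponential sums for digital products}\label{sec:exp}

For $E\ge1$ and $\theta\in\mathbb R$, we shall bound the hybrid sum
\[
\Sigma_v(E,\theta)\coloneqq\frac1E\sum_{d\sim E}\sumb\Bigl|F_v\Bigl(\frac bd+\theta\Bigr)\Bigr|.
\]

\begin{lemma}\label{lem:two}
Let $K\le X$ be a power of $g$. For $i=1,2$, let $\Phi_i$ have length $N_i$ and $\|\Phi_i\|_2^2\le1/N_i$. Then
\[
\frac1E\sum_{d\sim E}\sumb\Bigl|\Phi_1\Bigl(\frac bd+\theta\Bigr)\Phi_2\Bigl(\frac{Kb}d+K\theta\Bigr)\Bigr|
\lesssim E^{-1/2}+N_1^{-1/2}+N_2^{-1/2}+\frac E{(N_1N_2)^{1/2}}.
\]
\end{lemma}

\begin{proof}
Fix one of the at most $\tau(K)$ values of $t=(d,K)<2E$. The fractions $b/d$ are then $t/(4E^2)$-spaced. The fractions $Kb/d$ have denominator $d/t$ and take each value modulo $1$ at most $t$ times, and their distinct values are $t^2/(4E^2)$-spaced. By the Cauchy--Schwarz inequality and the large sieve, the square of the corresponding double sum is
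\[
\ll\Bigl(1+\frac{E^2}{tN_1}\Bigr)\Bigl(t+\frac{E^2}{tN_2}\Bigr)\ll E+\frac{E^2}{N_1}+\frac{E^2}{N_2}+\frac{E^4}{N_1N_2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hybrid}
If $v$ has shape $(J,W,I)$, then
\begin{align}
\Sigma_v(E,\theta)&\lesssim\Bigl(E^{-1/2}+J^{-1/2}+I^{-1/2}+\frac E{(IJ)^{1/2}}\Bigr)\max_{d\sim E,\ b\in\mathbb Z}\Bigl|U\Bigl(\frac{Jb}d+J\theta\Bigr)\Bigr|,\label{eq:hyb1}\\
\Sigma_v(E,\theta)&\lesssim\Bigl(E^{-1/2}+W^{-1/2}+\frac E{(XW)^{1/2}}\Bigr)\sum_k|u_k|.\label{eq:hyb2}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:product} and Lemma~\ref{lem:two} applied to $F_1$, $F_3$ and $K=H$. For the second, we observe that
\[
|K_W(t)|\ll\sum_{w=2^j\le W}\frac wW|K_w(t)|^2.
\]
Indeed, the largest $w=2^j\le\min(W,1/(2\|t\|))$ satisfies $|K_w(t)|\ge2/\pi$. We insert this into \eqref{eq:U}. For each $k$ and $w$, we then apply Lemma~\ref{lem:two} with $K=J$, $N_1=JW$, $N_2=WI$ and
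\[
\Phi_1(\alpha)=\Bigl(\frac wW\Bigr)^{1/2}F_1(\alpha)K_w\Bigl(\frac kW-J\alpha\Bigr),\qquad
\Phi_2(\xi)=\Bigl(\frac wW\Bigr)^{1/2}K_w\Bigl(\frac kW-\xi\Bigr)F_3(W\xi).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:flat}
For $1\le E\le Y^6$ and $|\theta|\le Y^2/X$, we have $\Sigma_{f^\flat}(E,\theta)\lesssim1/Y$.
\end{lemma}

\begin{proof}
The first factor in \eqref{eq:hyb1} is $\ll E^{-1/2}+Y^{-1}$, so the bound $|U|\le1$ suffices if $E\ge D/2$. Otherwise $d\le D$, and every frequency $k$ occurring in $f^\flat$ satisfies
\[
\|k/W_0-J_0b/d\|\ge\|dk/W_0\|/d>D/(dW_0)\ge1/W_0,
\]
while $J_0\theta\ll Y^{-2}/W_0$. By \eqref{eq:U} and the Cauchy--Schwarz inequality, the maximum in \eqref{eq:hyb1} is then $\ll(E/D)^{1/2}$, which suffices.
\end{proof}

\section{The Type II sum estimates}\label{sec:II}

In this section, $v$ has shape $(J,W,I)$, $M\ge1$, $|a_m|,|b_n|\le1$, and
\[
S_{\mathrm{II}}\coloneqq\sum_{m\sim M}\sum_{n\ge1}a_mb_nv(mn).
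\]
We put $N\coloneqq X/M$, and we may take $b_n=0$ for $n\notin[1,N]$. We make three preparations.

First, Taylor's formula gives
\[
u([n/J])=\sum_{j\ge0}\frac{(-2\pi i)^j}{j!}\Bigl\{\frac nJ\Bigr\}^j\sum_ku_k\Bigl(\frac kW\Bigr)^je\Bigl(\frac{kn}H\Bigr).
\]
The factor $\{n/J\}^j$ can be absorbed into $v_1$, and $(k/W)^j$ does not increase $|u_k|$. In both proofs below, we may therefore replace $u([n/J])$ by $P(n/H)$, where $P(t)\coloneqq\sum_ku_ke(kt)$.

Second, we have
\begin{equation}\label{eq:amb}
P(t+z)\overline{P(t)}=\sum_{|k|<W}A_k(z)e(kt),\qquad A_k(z)\coloneqq\sum_ju_{j+k}\overline{u_j}\,e((j+k)z).
\end{equation}
Each $A_k$ has length $W$, and
\begin{equation}\label{eq:A}
|A_k|\le1,\qquad\sum_k\|A_k\|_2^2\le1,\qquad\|A_k\|_2\le\max_j|u_j|.
\end{equation}

Third, if $0\le sR\le H$, then the function $r\mapsto v_3([(y+sr)/H])$ on $0\le r<R$ has at most one jump. Its discrete Fourier expansion is therefore
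\begin{equation}\label{eq:complete}
v_3([(y+sr)/H])=\sum_{0\le j<R}w_j(y,s)e(jr/R),\qquad|w_j(y,s)|\le\min\Bigl(2,\frac1{R\|j/R\|}\Bigr).
\end{equation}
These majorants do not depend on $y$ and $s$, and their sum is $O(\log2R)$.

\begin{lemma}\label{lem:IIa}
Let $1\le D\le W$, and suppose that $u_k=0$ whenever $\|dk/W\|\le D/W$ for some $1\le d\le D$. If $M\ll J$ and $M\le W/2$, then
\[
S_{\mathrm{II}}\lesssim X\bigl(D^{-1/2}+(M/W)^{1/2}+M^{-1/4}+I^{-1/4}\bigr).
\]
In particular, $S_{\mathrm{II}}\lesssim X/Y$ for $v=f^\flat$ and $Y^4\le M\ll Y^{10}$.
\end{lemma}

\begin{proof}
Let $R\coloneqq[W/(2M)]$, so that $JR\le N$. We replace $n$ by $n+Jr$ and average over $0\le r<R$. This does not change $v_1(mn)$. By \eqref{eq:complete}, for some $j$ we have
\[
S_{\mathrm{II}}\lesssim\frac1R\sum_{|n|\le N}\sum_{m\sim M}\Bigl|\sum_{0\le r<R}b_{n+Jr}\,e\Bigl(\frac{jr}R\Bigr)P\Bigl(\frac{m(n+Jr)}H\Bigr)\Bigr|.
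\]
Applying the Cauchy--Schwarz inequality and opening the square, we get
\begin{equation}\label{eq:CSa}
|S_{\mathrm{II}}|^2\lesssim\frac XR\sum_{|r|<R}\sum_{1\le n\le N}|G(n,r)|,\qquad
G(n,r)\coloneqq\sum_{m\sim M}P\Bigl(\frac{mn}H+\frac{mr}W\Bigr)\overline{P\Bigl(\frac{mn}H\Bigr)}.
\end{equation}
By the divisor bound, $\sum_nG(n,0)\lesssim\sum_{\ell\le2X}|P(\ell/H)|^2\le2X$. So the terms with $r=0$ contribute $\lesssim X^2/R$.

For $r\ne0$, we use \eqref{eq:amb} and write $G=G_0+G_1$, where $G_0$ comes from $k=0$. Then
\[
G_1(n,r)=\sum_{0<|\ell|<2MW}e\Bigl(\frac{\ell n}H\Bigr)\sum_{\substack{km=\ell\\ m\sim M}}A_k\Bigl(\frac{mr}W\Bigr).
\]
Since $MW\ll H$, the large sieve on blocks of $H$ consecutive $n$ and the divisor bound give
\[
\sum_{0<|r|<R}\sum_{n\le N}|G_1(n,r)|^2\lesssim(N+H)\sum_k\sum_{m\sim M}\sum_{0<|r|<R}\Bigl|A_k\Bigl(\frac{mr}W\Bigr)\Bigr|^2\lesssim(N+H)W.
\]
In the last step we grouped the terms by $mr\in(-W,W)$ and used \eqref{eq:A}. Hence $G_1$ contributes to \eqref{eq:CSa} at most
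\[
\lesssim\frac XR\bigl(RN(N+H)W\bigr)^{1/2}\ll X^2\Bigl(\frac1M+\frac1I\Bigr)^{1/2}.
\]

Finally, $G_0(n,r)\ll\sum_k|u_k|^2\min(M,\|kr/W\|^{-1})$. By Dirichlet's theorem, there is a reduced fraction $b/d$ with $d\le W/D$ and $|k/W-b/d|\le D/(dW)\le d^{-2}$. If $u_k\ne0$, then $d>D$ by assumption, and so
\[
\sum_{|r|<R}\min(M,\|kr/W\|^{-1})\ll\Bigl(\frac Rd+1\Bigr)(M+d\log2d)\lesssim MR\Bigl(\frac1D+\frac1M+\frac1R\Bigr).
\]
Thus $G_0$ contributes $\lesssim X^2(1/D+1/M+1/R)$, and the lemma follows.
\end{proof}

The next estimate remains useful when both variables are close to $X^{1/2}$.

\begin{lemma}\label{lem:IIb}
Suppose that $J\le M\le H/2$ and $W<X/M$, and put $Q\coloneqq M/J$. Then
\[
S_{\mathrm{II}}\lesssim X\bigl(Q^{-1/2}+\Theta^{1/4}\bigr),\qquad
\Theta\coloneqq\max_k|u_k|^2+\frac QW+\frac{Q^2}M+\frac{Q^2}I.
\]
\end{lemma}

\begin{proof}
Let $R\coloneqq[H/(2M)]\asymp W/Q$, so that $R\le N$. We replace $n$ by $n+r$, average over $0\le r<R$, and sort $m$ into classes modulo $J$. On each class, $v_1(m(n+r))$ is independent of $m$. By \eqref{eq:complete},
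\[
S_{\mathrm{II}}\lesssim\frac1R\sum_{|n|\le N}\sum_{0\le r<R}\sum_{m_0\bmod J}\Bigl|\sum_{\substack{m\sim M\\ m\equiv m_0\ (J)}}a_{m,n}P\Bigl(\frac{m(n+r)}H\Bigr)\Bigr|
\]
for some $|a_{m,n}|\le1$. The Cauchy--Schwarz inequality gives
\[
|S_{\mathrm{II}}|^2\lesssim\frac X{QR}\sum_{|n|\le N}\sum_{m_1\equiv m_2\ (J)}|G|,\qquad
G\coloneqq\sum_{0\le r<R}P\Bigl(\frac{m_1(n+r)}H\Bigr)\overline{P\Bigl(\frac{m_2(n+r)}H\Bigr)}.
\]
Since $|P(0)|^2\le W$, we have $\sum_{|n|\le2N}\sum_{m\sim M}|P(mn/H)|^2\lesssim X+MW\ll X$. So the terms with $m_1=m_2$ contribute $\lesssim X^2/Q$.

Take a Schwartz function $\Omega\ge\one_{[-1,1]}$ whose Fourier transform is supported in $[-1,1]$. There are $O(XQ)$ triples $(n,m_1,m_2)$. By the Cauchy--Schwarz inequality again, it suffices to prove
\begin{equation}\label{eq:goal}
\mathcal V\coloneqq\sum_{\substack{m_1\equiv m_2\ (J)\\ m_1\ne m_2}}\sum_n\Omega(n/N)|G|^2\lesssim XQR^2\Theta.
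\end{equation}
By \eqref{eq:amb},
\[
|G|^2=\sum_{r,r'}\sum_{k_1,k_2}A_{k_1}\Bigl(\frac{m_1(r-r')}H\Bigr)\overline{A_{k_2}\Bigl(\frac{m_2(r-r')}H\Bigr)}\,e\Bigl(\frac{(n+r')(k_1m_1-k_2m_2)}H\Bigr).
\]
Poisson summation in $n$, the inequality $2|xy|\le|x|^2+|y|^2$ and symmetry give
\[
\mathcal V\ll NR\sum_{(m_1,m_2,k_1,k_2)}\sum_{|r|<R}\Bigl|A_{k_1}\Bigl(\frac{m_1r}H\Bigr)\Bigr|^2.
\]
Here $m_1,m_2\sim M$, $m_1=m_2+Js$ with $0<|s|<Q$, $|k_1|,|k_2|<W$, and
\begin{equation}\label{eq:cond}
\Bigl\|\frac{(k_1-k_2)m_2+k_1Js}H\Bigr\|\le\frac1N.
\end{equation}

\emph{The terms with $k_1\ne k_2$.} Fix $k_1$ and $s$. The non-zero integer $(k_1-k_2)m_2$ is at most $4QH$ in modulus, and by \eqref{eq:cond} it lies in one of $O(1+H/N)$ classes modulo $H$. By the divisor bound, each $k_1$ thus occurs in $\lesssim Q^2(1+H/N)$ quadruples. The points $m_1r/H$ with $0\le r<R$ are $1/W$-spaced, so the sum over $r$ is $\ll W\|A_{k_1}\|_2^2$. By \eqref{eq:A}, these terms contribute
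\[
\lesssim NRWQ^2\Bigl(1+\frac HN\Bigr)\ll XQR^2\Bigl(\frac{Q^2}M+\frac{Q^2}I\Bigr).
\]

\emph{The terms with $k_1=k_2=k$.} As $W<N$, the condition \eqref{eq:cond} means that $W\mid ks$. The number of such pairs $(k,s)$ is $\ll\sum_{0<s<Q}(s,W)\lesssim Q$. For each pair, we separate $r=0$ and group the other terms by $m_1r\in(-H,H)$. This gives
\[
\sum_{m_1\sim M}\sum_{|r|<R}|A_k(m_1r/H)|^2\lesssim M+H\|A_k\|_2^2.
\]
By \eqref{eq:A}, these terms contribute $\lesssim XQR^2(1/R+\max_j|u_j|^2)$. This proves \eqref{eq:goal}.
\end{proof}

\section{The Type I sum estimate}\label{sec:I}

Lemma~\ref{lem:IIa} does not cover $M<Y^4$, and for this reason we need Type~I sums of level $Y^{16}=X^{4/7}$.

\begin{lemma}\label{lem:I}
Let $\Psi$ be smooth and supported in $[1,4]$, with $\Psi^{(j)}\ll_j1$ for all $j\ge0$. Suppose that $1\le M\ll Y^{16}$, $MN\ge X/Y$ and $|a_m|\le1$, and put
\[
S_{\mathrm I}(v)\coloneqq\sum_{m\sim M}a_m\sum_n\Psi(n/N)v(mn).
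\]
Then $S_{\mathrm I}(f^\flat)\lesssim X/Y$.
\end{lemma}

\begin{proof}
We may assume $MN\le X$. Let $\widehat\Psi(\xi)\coloneqq\int\Psi(t)e(\xi t)\,dt$. For $v$ of any shape, orthogonality and Fourier inversion give
\[
S_{\mathrm I}(v)=XN\sum_{m\sim M}a_m\sum_{d\mid m}\sumb\int_{\mathbb R}\widehat\Psi(mN\theta)F_v\Bigl(\frac bd+\theta\Bigr)d\theta.
\]
For $E=2^j<2M$, let $S_E(v)$ be the part with $d\sim E$. Each $d$ divides at most $2M/d$ values of $m$, and $\widehat\Psi$ decays rapidly. Hence
\begin{equation}\label{eq:SE}
S_E(v)\ll X\sup_{|\theta|\le Y^2/X}\Sigma_v(E,\theta)+1.
\end{equation}
If $M\le Y^4$, the assertion follows from Lemma~\ref{lem:flat}. If $Y^4<M\le Y^{10}$, it follows from Lemma~\ref{lem:IIa}.

Suppose that $M>Y^{10}$, and let $M'\coloneqq\min(M,N)$. Then $Y^{10}\le M'\le\min(Y^{14},X/M)$. We write $f$ in a second shape, with
\[
J\asymp\frac{M'}{Y^2},\qquad I\asymp Y^8,\qquad W\asymp\frac X{M'Y^6}\gg\max\Bigl(Y^8,\frac M{Y^6}\Bigr).
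\]
In this shape we split $f=f'+f''$, where $f'$ keeps the coefficients with $|u_k|\le Y^{-2}$. Since $f^\flat=f'+f''-f^\sharp$, we have
\[
S_{\mathrm I}(f^\flat)=S_{\mathrm I}(f')+\sum_{E\le Y^6}\bigl(S_E(f^\flat)-S_E(f')\bigr)+\sum_{E>Y^6}\bigl(S_E(f'')-S_E(f^\sharp)\bigr).
\]

For the first term, we apply Lemma~\ref{lem:IIb} to the at most two dyadic ranges of the variable of size $M'$. Here $Q\asymp Y^2$ and $\Theta\ll Y^{-4}$, so $S_{\mathrm I}(f')\lesssim X/Y$.

Let $E\le Y^6$. Then $S_E(f^\flat)\lesssim X/Y$ by \eqref{eq:SE} and Lemma~\ref{lem:flat}. For $f'$, we have $|U|\lesssim Y^{-2}$ by \eqref{eq:U}, and $IJ\gg Y^{16}$. So \eqref{eq:hyb1} gives $S_E(f')\lesssim X/Y^2$.

Let $Y^6<E<2M$. We have $\sum_k|u_k|\le Y^2\sum_k|u_k|^2\le Y^2$ for $f''$, and $\sum_k|u_k|\le(3D^2)^{1/2}\ll Y^2$ for $f^\sharp$. For both functions, the middle block has size $\gg\max(Y^8,M/Y^6)$. By \eqref{eq:hyb2}, both hybrid sums are
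\[
\lesssim Y^2\bigl(Y^{-3}+Y^{-4}+M^{1/2}Y^{-11}\bigr)\ll Y^{-1}.
\]
By \eqref{eq:SE}, this completes the proof.
\end{proof}

\section{Sums over primes with digital products}\label{sec:primes}

\subsection{Consequences of the zero-free half-plane}

Let $\varrho=\beta+i\gamma$ run over the zeros of $L(s,\chi)$ with $0<\beta<1$ and $|\gamma|\le X$, and put $\sigma_\varrho\coloneqq\max(\beta,1/2)$. By Theorem~Q and the functional equation, $1/8\le\beta\le7/8$. For moduli at most $X$ and $1\le y\le2X$, the explicit formula \cite[Chapter~19]{Dav} therefore reads
\begin{equation}\label{eq:explicit}
\psi(y,\chi)\coloneqq\sum_{n\le y}\Lambda(n)\chi(n)=\one_{\chi=\chi_0}y-\sum_\varrho\frac{y^\varrho}\varrho+O((\log X)^2).
\end{equation}

\begin{lemma}\label{lem:zeros}
For $\ell\in\mathbb N$, $V\ge1$ and $(\ell V)^{5/2}\le x\le X^2$, we have
\[
\sum_{\chi\bmod\ell}\sum_\varrho x^{\sigma_\varrho-1}\min\Bigl(1,\frac V{|\gamma|}\Bigr)\lesssim(\ell V)^{1/2}x^{-1/5}+(\ell V)^{1/4}x^{-1/8}.
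\]
\end{lemma}

\begin{proof}
Let $1\le\Gamma\le2X$. The number of pairs $(\chi,\varrho)$ with $\sigma_\varrho\ge\sigma$ and $|\gamma|\le\Gamma$ is trivially $\lesssim\ell\Gamma$. It is also $\lesssim(\ell\Gamma)^{A(\sigma)(1-\sigma)}$. Here we may take $A(\sigma)=5/2$ for $1/2\le\sigma\le4/5$ by Montgomery \cite[Theorem~12.1]{Mon}, and $A(\sigma)=2$ for $\sigma>4/5$ by Jutila \cite[Theorem~1]{Jut}. The smaller of the two exponents is at most $1$. By a dyadic decomposition, the zeros with $\sigma_\varrho\ge\sigma$ thus have total weight $\sum\min(1,V/|\gamma|)\lesssim(\ell V)^{A(\sigma)(1-\sigma)}$. Hence our sum is
\[
\lesssim\sup_{1/2\le\sigma\le7/8}\bigl((\ell V)^{A(\sigma)}/x\bigr)^{1-\sigma},
\]
and the supremum is attained at $\sigma=4/5$ or $\sigma=7/8$.
\end{proof}

The next lemma is a variance estimate of the classical type (cf.\ \cite{SV}).

\begin{lemma}\label{lem:variance}
For $\ell=J_0d$ with $d\le D$, we have
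\[
\sum_{0\le n<X}\Bigl|\sum_{0\le t<T}\Delta(n+\ell t)\Bigr|^2\lesssim XT^2Y^{-2}.
\]
\end{lemma}

\begin{proof}
Put $Z\coloneqq X^{1/6}$, $h\coloneqq\ell T\ll Y^{22}$ and $V\coloneqq X/h$. The terms with $n\le h$ may be discarded. Every squarefree divisor of $\ell$ is at most $gD\le Z$. A modulus $d'\nmid\ell$ in the definition of $\Lambda_Z$ contributes $\ll d'(\log d')/\varphi(d')$ to the sum over $t$, by summing geometric series. Hence
\[
\sum_{0\le t<T}\Lambda_Z(n+\ell t)-\frac h{\varphi(\ell)}\one_{(n,\ell)=1}\lesssim Z\le T/Y.
\]
When $(n,\ell)>1$, only powers of primes dividing $\ell$ contribute to $\Lambda$, and their total contribution is $\lesssim T^2$.

For $n-\ell\le y<n$, the numbers $n+\ell t$ are exactly the integers congruent to $n$ modulo $\ell$ in $(y,y+h]$. By the orthogonality of characters, it remains to bound
\begin{equation}\label{eq:var}
\frac1{\ell\varphi(\ell)}\sum_{\chi\bmod\ell}\int_1^X|\psi(y+h,\chi)-\psi(y,\chi)-\one_{\chi=\chi_0}h|^2dy.
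\end{equation}
Each $L(s,\chi)$ has $O(\log X)$ zeros $\varrho$ per unit of height. Opening the square therefore gives
\[
\int_1^{2X}\Bigl|\sum_\varrho w_\varrho t^{\varrho-1}\Bigr|^2dt
\lesssim\sum_{\varrho,\varrho'}\frac{|w_\varrho w_{\varrho'}|X^{\sigma_\varrho+\sigma_{\varrho'}-1}}{1+|\gamma-\gamma'|}
\lesssim\sum_\varrho|w_\varrho|^2X^{2\sigma_\varrho-1}
\]
for any complex $w_\varrho$. We insert \eqref{eq:explicit} into \eqref{eq:var}. For $|\gamma|\le V$, we write $((y+h)^\varrho-y^\varrho)/\varrho=\int_y^{y+h}t^{\varrho-1}dt$, apply the Cauchy--Schwarz inequality in $t$, and take $w_\varrho=1$. For $|\gamma|>V$, we treat the two endpoints separately and take $w_\varrho=1/\varrho$. This shows that \eqref{eq:var} is
\[
\lesssim X+XT^2\sum_{\chi\bmod\ell}\sum_\varrho X^{2\sigma_\varrho-2}\min(1,V/|\gamma|)^2.
\]
Since $\ell V=X/T\asymp Y^{18}$, Lemma~\ref{lem:zeros} with $x=X^2=Y^{56}$ shows that the last double sum is $\lesssim Y^{-11/5}+Y^{-5/2}$.
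\end{proof}

The following lemma is needed only for large bases.

\begin{lemma}\label{lem:linear}
Let $\alpha=b/d+\theta$ with $(b,d)=1$, $d\le X^{2/3}$ and $|\theta|\le1/(dX^{2/3})$. With $V\coloneqq1+X|\theta|$, we have
\[
\sum_{n<X}\Delta(n)e(\alpha n)\lesssim X^{5/6}+X^{7/8}(dV)^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $Z\coloneqq X^{1/6}$ and $\mathcal M\coloneqq\frac{\mu(d)}{\varphi(d)}\sum_{1\le n<X}e(\theta n)$. Every fraction $b'/d'\not\equiv b/d\pmod1$ with $d'\le Z$ satisfies $\|\alpha-b'/d'\|\ge1/(2dd')$. Also $\mathcal M\lesssim X/Z$ if $d>Z$. Summing geometric series, we get
\[
\sum_{1\le n<X}\Lambda_Z(n)e(\alpha n)-\mathcal M\lesssim dZ+X/Z\ll X^{5/6}.
\]
If $d>X^{1/3}$, we conclude by Vinogradov's bound $\sum_{n<X}\Lambda(n)e(\alpha n)\lesssim Xd^{-1/2}+X^{4/5}+(Xd)^{1/2}$ \cite[Chapter~25]{Dav}.

Otherwise $dV\le2X^{1/3}$. We expand $e(bn/d)$ in characters modulo $d$, whose Gauss sums have modulus at most $d^{1/2}$. By \eqref{eq:explicit} and partial summation,
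\[
\sum_{n<X}\Lambda(n)e(\alpha n)-\mathcal M\lesssim d^{-1/2}\sum_{\chi\bmod d}\sum_\varrho\Bigl|\int_1^Xt^{\varrho-1}e(\theta t)\,dt\Bigr|+dV.
\]
Consider the part of the integral with $t\sim y$. It is $\ll y^\beta(1+y|\theta|)^{-1/2}\le X^{\sigma_\varrho}V^{-1/2}$. This is trivial if $y|\theta|\le1$. Otherwise it follows from the first derivative test if $|\gamma|\le\pi y|\theta|$, and from the second derivative test if not. For $|\gamma|\ge4\pi V$, the first derivative test also gives $\ll y^\beta/|\gamma|$. So the whole integral is $\lesssim X^{\sigma_\varrho}V^{-1/2}\min(1,V/|\gamma|)$. By Lemma~\ref{lem:zeros} with $x=X$, the right-hand side above is $\lesssim X^{4/5}+X^{7/8}(dV)^{-1/4}$.
\end{proof}

\subsection{The main estimate}

\begin{theorem}\label{thm:sum}
For $g\ge2$, $\epsilon>0$, $X=g^L$ and every digital product $f$ of length $L$, we have
\[
\sum_{1\le n<X}\bigl(\Lambda(n)-\Lambda_{X^{1/6}}(n)\bigr)f(n)\ll X^{27/28+\epsilon},
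\]
where the implicit constant depends only on $g$ and $\epsilon$.
\end{theorem}

\begin{proof}
We first treat $f^\sharp$. Let $d\le D$ and $\ell=J_0d$. We replace $n$ by $n+\ell t$ and average over $0\le t<T$. By Lemma~\ref{lem:period} and the Cauchy--Schwarz inequality,
\[
\sum_n\Delta(n)f_d(n)-\frac1T\sum_nf_d(n)\sum_{0\le t<T}\Delta(n+\ell t)\lesssim\nu_dX/Y.
\]
Since $\sum_n|f_d(n)|^2\le\nu_d^2X$, Lemma~\ref{lem:variance} shows that the subtracted term is also $\lesssim\nu_dX/Y$. By Lemma~\ref{lem:nu}, we obtain $\sum_n\Delta(n)f^\sharp(n)\lesssim X/Y$.

We turn to $f^\flat$. As $X^{1/6}\le Y^6$, Lemma~\ref{lem:flat} with $\theta=0$ gives $\sum_{n\ge0}\Lambda_{X^{1/6}}(n)f^\flat(n)\lesssim X/Y$. The term $n=0$ is at most $X^{1/6}W_0^{1/2}$, which is negligible. It remains to bound $\sum_n\Lambda(n)f^\flat(n)$.

For $n\le X=(Y^4)^7$, Heath-Brown's identity \cite{HB1} states that
\[
\Lambda(n)=\sum_{j=1}^7(-1)^{j-1}\binom7j\sum_{\substack{n_1\cdots n_{2j}=n\\ n_{j+1},\ldots,n_{2j}\le Y^4}}(\log n_1)\,\mu(n_{j+1})\cdots\mu(n_{2j}).
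\]
We insert a smooth dyadic partition of unity $\Psi(n_i/N_i)$ in each variable, with $\Psi$ supported in $[1,4]$ and $N_i\ge1/2$. This produces $\lesssim1$ sums. We may assume that $X/Y\le\prod_iN_i\le X$, since $\sum_{n\le y}|f^\flat(n)|\le y+J_0W_0$.

If some subproduct of the $N_i$ lies in $[Y^4,Y^{10}]$, then Lemma~\ref{lem:IIa} and the divisor bound give $\lesssim X/Y$. Suppose that there is no such subproduct. Multiplying the $N_i<Y^4$ together one at a time, we see that their product is less than $Y^4$. All other $N_i$ exceed $Y^{10}$, so there are one or two of them, and they do not carry the M\"obius function. Let $N$ be the largest $N_i$, and let $M$ be the product of all the others. Then $M\le Y^4N$, so $M^2\le Y^4X=Y^{32}$. Lemma~\ref{lem:I}, applied to $O(1)$ dyadic ranges, again gives $\lesssim X/Y$. A possible factor $\log n_1$ is absorbed into the smooth weight at the cost of a factor $\log X$.
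\end{proof}

\section{Application to digital reverse}\label{sec:rev}

Let $G\coloneqq g(g^2-1)$ and
\[
\mathcal A\coloneqq\{g^{L-1}\le n<g^L\mid\rev(n)\equiv a\ (\mathrm{mod}\ q)\},\qquad
\mathcal S(\alpha)\coloneqq\sum_{n\in\mathcal A}e(\alpha n).
\]
The elements of $\mathcal A$ are the numbers $\rev_L(m)$ with $0\le m<X$, $g\nmid m$ and $m\equiv a\pmod q$. The next three lemmas do not use Theorem~Q.

\begin{lemma}\label{lem:positive}
Let $L=2\ell+\lambda$ with integers $\ell\ge1$, $\lambda\ge0$ and $g^\ell\ge q$. There is a function $0\le\Phi\ll1$ such that
\[
|\mathcal S(\alpha)|\le\frac Xq\,\Phi(\alpha)\exp\Bigl(-c\sum_{0\le i<\lambda-1}\|g^i(g^2-1)\alpha\|^2\Bigr)
\]
and such that, for $\theta\in\mathbb R$ and $1\le E\ll g^\ell/q$,
\[
\sum_{d\sim E}\sum_{b\bmod d}\Phi\Bigl(\frac bd+\theta\Bigr)\lesssim E.
\]
\end{lemma}

\begin{proof}
Write $m=m_1+g^\ell m_2+g^{2\ell}m_3$ with $0\le m_1,m_2<g^\ell$ and $0\le m_3<g^\lambda$. Then
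\[
\rev_L(m)=g^{\ell+\lambda}\rev_\ell(m_1)+g^\lambda\rev_\ell(m_2)+\rev_\lambda(m_3).
\]
With $q_0\coloneqq(q,g^\ell)$, we have $g\nmid m_1$ and $m_1\equiv a\pmod{q_0}$. We keep these two conditions and detect $m\equiv a\pmod q$ by additive characters. This gives
\[
\mathcal S(\alpha)=\frac1q\sum_{h\bmod q}e(-ha/q)\,S_1S_2S_3,
\]
where $S_j=S_j(h,\alpha)$ is the sum over $m_j$.

We bound $S_3$ pointwise, as in \cite{DMRSS,BS2}. We have $|S_3|=g^\lambda\prod_{i<\lambda}|K_g(t_i)|$ with $t_i=hg^{L-1-i}/q+g^i\alpha$. Since $|K_g(t)|\le\exp(-c\|t\|^2)$ and $gt_{i+1}-t_i=g^i(g^2-1)\alpha$, the quantity $g^{-\lambda}|S_3|$ is at most the exponential factor in the lemma.

For $j=1,2$, let $\Phi_j(\alpha)\coloneqq q^{-1}\sum_h|S_j|^2$. By orthogonality, $\Phi_j(\alpha)$ is a sum of terms $e(\alpha r)$, one for each pair $(m_j,m_j')$ which is congruent modulo $q$ if $j=1$, and modulo $q/q_0$ if $j=2$. Here $r$ is an integer with $|r|<X$, which vanishes only if $m_j=m_j'$. Put
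\[
P_1\coloneqq\frac{g^{2\ell}}{qq_0},\qquad P_2\coloneqq\frac{g^{2\ell}q_0}q.
\]
There are $O(P_j)$ pairs, and at most $P_jq/g^\ell$ of them are diagonal. Thus $\Phi_j\ll P_j$, and the divisor bound gives
\[
\sum_{d\sim E}\sum_{b\bmod d}\Phi_j\Bigl(\frac bd+\theta\Bigr)\le2E\sum_{(m_j,m_j')}\#\{d\sim E:d\mid r\}\lesssim EP_j\Bigl(1+\frac{Eq}{g^\ell}\Bigr).
\]
We take $\Phi\coloneqq\Phi_1/P_1+\Phi_2/P_2$. Then $q^{-1}\sum_h|S_1S_2|\le(\Phi_1\Phi_2)^{1/2}\le g^{2\ell}\Phi/q$, as required.
\end{proof}

\begin{lemma}\label{lem:level}
If $Z\ge X^\delta$ and $qZ^2\le X^{1/2}$, then
\[
\sum_{\substack{d\le Z\\ d\nmid G}}\frac{\mu(d)^2}{\varphi(d)}\sumb\Bigl|\mathcal S\Bigl(\frac bd\Bigr)\Bigr|\ll\frac Xqe^{-c\sqrt L}.
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:positive} with the least $\lambda\equiv L\pmod2$ such that $g^\lambda\ge4g^3Z^2$. Then $\lambda\gg L$ and $g^\ell\gg qZ$. Consider the terms with $d\sim E$, where $1\le E\le Z$. Let $\nu$ be the least integer with $g^\nu\ge4E^2$, and let $r\coloneqq[(\lambda-2)/\nu]$. Then $r\ge1$ and $r\nu\gg L$.

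Let $\mathcal B$ be the set of non-zero fractions modulo $1$ whose denominator is less than $2E$ and coprime to $g$. Multiplication by $g$ permutes $\mathcal B$. Since $d$ is squarefree and $d\nmid G$, the point $\xi=Gb/d$ lies in $\mathcal B$, and each $\xi$ comes from at most $G$ fractions $b/d$. Put
\[
s(\xi)\coloneqq\#\{0\le i<\nu:\|g^i\xi\|\ge g^{-2}\},\qquad s^*(\xi)\coloneqq\sum_{0\le j<r}s(g^{j\nu}\xi).
\]
By Lemma~\ref{lem:positive},
\begin{equation}\label{eq:Sb}
|\mathcal S(b/d)|\le\frac Xq\,\Phi(b/d)\,e^{-cs^*(\xi)}.
\end{equation}
We have $s(\xi)\ge1$ on $\mathcal B$, since $s(\xi)=0$ would give $g^{-2}>\|g^{\nu-1}\xi\|=g^{\nu-1}\|\xi\|\ge2E/g$. Hence $s^*(\xi)\ge r$.

An element $\xi\in\mathcal B$ is determined by its first $\nu$ digits after the point. If its $(i+1)$-th and $(i+2)$-th digits differ, then $\|g^i\xi\|\ge g^{-2}$. For a sufficiently small $\eta=\eta(g)>0$, the number of $\xi\in\mathcal B$ with $s(\xi)\le2\eta\nu$ is therefore at most
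\[
g\sum_{j\le2\eta\nu}\binom\nu jg^j\ll g^{\nu/4}\ll E^{1/2}.
\]
If $s^*(\xi)\le\eta r\nu$, then $s(g^{j\nu}\xi)\le2\eta\nu$ for at least half of the $j<r$. By double counting, there are $O(E^{1/2})$ such $\xi$.

For these $\xi$ we use $\Phi\ll1$ and $s^*\ge r$ in \eqref{eq:Sb}. For all others, $e^{-cs^*(\xi)}$ is at most a fixed negative power of $X$, and we use the mean value of $\Phi$. The terms with $d\sim E$ thus contribute
\[
\ll\frac Xq\Bigl(E^{-1/4}\exp\Bigl(-\frac{cL}{\log2E}\Bigr)+X^{-c}\Bigr).
\]
Summing over $E=2^j\le Z$, we obtain the lemma.
\end{proof}

\begin{lemma}\label{lem:mainterm}
Under the assumptions of Lemma~\ref{lem:level}, we have
\[
\sum_{n\in\mathcal A}\Lambda_Z(n)=\frac Xq\Bigl(\rho_g(a,q)+O\bigl(e^{-c\sqrt L}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
The moduli $d\nmid G$ are covered by Lemma~\ref{lem:level}. The moduli $d\mid G$ contribute
\[
\frac G{\varphi(G)}\#\{n\in\mathcal A:(n,G)=1\}.
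\]
Let $m=\rev_L(n)$. The condition $(n,g)=1$ confines $m$ to $\varphi(g)$ intervals of length $X/g$. Since $m\equiv g^{L-1}n\pmod{g^2-1}$, we have $(n,g^2-1)=(m,g^2-1)$. Along $m=a+qt$, the conditions $g\nmid m$ and $(m,g^2-1)=1$ depend on $t$ modulo $g$ and modulo $g^2-1$, respectively. They are therefore independent, with densities
\[
1-\one_{(q,g)\mid a}\frac{(q,g)}g\qquad\text{and}\qquad\one_{(a,q,g^2-1)=1}\prod_{\substack{p\mid g^2-1\\ p\nmid q}}\Bigl(1-\frac1p\Bigr).
\]
Multiplying these by $\frac G{\varphi(G)}\frac{\varphi(g)}g\frac Xq$, we find that the contribution is $\rho_g(a,q)X/q+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $q\le X^{1/6}$, Lemma~\ref{lem:mainterm} applies with $Z=X^{1/6}$. Higher prime powers contribute $O(X^{1/2})$ to $\sum_{n\in\mathcal A}\Lambda(n)$, and $\log p=\log X+O(1)$ for $p\in\mathcal A$. Both formulas therefore follow from
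\begin{equation}\label{eq:final}
\sum_{n\in\mathcal A}\Delta(n)\lesssim X^{1-3\delta/4}/q.
\end{equation}
We have $\one_{\mathcal A}=q^{-1}\sum_{h\bmod q}e(-ha/q)f^{(h)}$, where
\[
f^{(h)}(n)\coloneqq\one_{0\le n<X}\one_{\varepsilon_{L-1}(n)\ne0}\,e(h\rev_L(n)/q)
\]
is a digital product. So Theorem~\ref{thm:sum} gives \eqref{eq:final} for $q\le X^{1/28-\delta}$.

Suppose now that $q\le X^{1/6-\eta_g-\delta}$. We have $|\sum_nf^{(h)}(n)e(\alpha n)|\le\prod_{i<L}\phi_i(g^i\alpha)$, where each $\phi_i$ is a translate of $t\mapsto\min(g,1/(2\|t\|))$. For all $t$,
\[
\frac1g\sum_{0\le j<g}\phi_i\Bigl(t+\frac jg\Bigr)\le2+\sum_{1\le j\le g/2}\frac1j\le3+\log g=g^{\eta_g}.
\]
Averaging over the shifts $\alpha\mapsto\alpha+j/g$ removes the first factor from the integral of the product, at the cost of $g^{\eta_g}$. By induction,
\begin{equation}\label{eq:L1}
\int_0^1|\mathcal S(\alpha)|\,d\alpha\le X^{\eta_g}.
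\end{equation}
The left-hand side of \eqref{eq:final} equals $\int_0^1\mathcal S(\alpha)\sum_{n<X}\Delta(n)e(-\alpha n)\,d\alpha$. By Dirichlet's theorem, we attach to each $\alpha$ numbers $d$ and $V$ as in Lemma~\ref{lem:linear}. By that lemma and \eqref{eq:L1}, the $\alpha$ with $dV>X^{1/6-\delta}$ contribute
\[
\lesssim X^{5/6+\delta/4+\eta_g}\le X^{1-3\delta/4}/q.
\]
We divide the other $\alpha$ into ranges $d\sim E$, $V\sim V_0$ with $EV_0\le X^{1/6-\delta}$. By Lemma~\ref{lem:positive} with $\lambda\in\{0,1\}$, the integral of $|\mathcal S|$ over such a range is $\lesssim EV_0/q$. By Lemma~\ref{lem:linear}, the range contributes
\[
\lesssim X^{7/8}(EV_0)^{3/4}/q\le X^{1-3\delta/4}/q.
\]
This proves \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kinnil}]
Choose $\delta'>0$ with $1/(\kappa_g-\delta')=1/\kappa_g+\delta$. Since $\rho_g(a,q)\ge1/2$, Theorem~\ref{thm:main} gives $\overleftarrow{\pi}\!_L(a,q)>0$ as soon as $L\ge L_0(g,\delta)$ and $g^{(\kappa_g-\delta')L}\ge q$. For the least such $L$, we get $P_g(a,q)<g^L\ll q^{1/\kappa_g+\delta}$.
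\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
(i) Let $Z\coloneqq X^{\delta/2}$. For squarefree $k$ coprime to $G$, we have
\[
r_k\coloneqq\#\{n\in\mathcal A:k\mid n\}-\frac{\#\mathcal A}k=\frac1k\sum_{\substack{d\mid k\\ d>1}}\sumb\mathcal S\Bigl(\frac bd\Bigr).
\]
By Lemma~\ref{lem:level} with $\delta/2$ in place of $\delta$, the sum of $|r_k|$ over such $k\le Z$ is $\ll L(X/q)e^{-c\sqrt L}$. We sift $\mathcal A$ by the primes $p\nmid G$ below $Z^{1/2}$, using an upper bound sieve of level $Z$ with weights bounded by $1$ \cite[Chapter~6]{IK}. All primes of $\mathcal A$ survive, and $\#\mathcal A\ll X/q$. Hence $\overleftarrow{\pi}\!_L(a,q)\ll X/(qL)$.

(ii) Since $g^2+1>2$ is not divisible by $4$, it has an odd prime factor $\ell$, and $\ell\nmid G$. For any positive $k\equiv2\pmod4$, put
\[
j\coloneqq\len(\ell^2),\qquad a\coloneqq\rev(\ell^2),\qquad q\coloneqq g^j(g^k+1).
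\]
The last digit of $a$ is non-zero, and $a\equiv g^{j-1}\ell^2\pmod{g^2-1}$. So the class $a\bmod q$ is admissible.

Every positive $m<g^{j+2k}$ in this class has the form $m=a+g^jt+g^{j+k}t$ with $0\le t<g^k$. Since $\ell\mid g^2+1\mid g^k+1$, we get
\[
\rev_{j+2k}(m)=g^{2k}\ell^2+(g^k+1)\rev_k(t)\equiv0\pmod\ell.
\]
Suppose that $m=\rev(p)$. Then the left-hand side equals $pg^i$ for some $i\in\mathbb Z$, so $p=\ell$. This gives $m<g^j$, and hence $\rev(\ell)=m=a=\rev(\ell^2)$. That is impossible, because $\rev$ is injective on the integers not divisible by $g$. Therefore $P_g(a,q)\ge g^{j+2k}\gg q^2$.
\end{proof}

\end{document}
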